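# Additivity and cofinality of topologically invariant σ-ideals on Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the additivity and cofinality of every non-trivial topologically invariant σ-ideal with analytic base on the plane, and the set of possible additivities in every dimension. For $n\ge6$ we construct a compact subset of $\mathbb R^n$ whose images under homeomorphisms of $\mathbb R^n$ generate a σ-ideal with the additivity and cofinality of the Lebesgue null ideal. This answers a problem of Banakh, Morayne, Rałowski and Żeberski. We also answer Sabok's question on the number of invariant σ-ideals.

## 1. Introduction

An *invariant ideal* on $\mathbb R^n$ will mean a σ-ideal that is preserved by all homeomorphisms of $\mathbb R^n$, has a base of analytic sets, contains an uncountable set, and does not contain $\mathbb R^n$. We write $\mathcal M$ and $\mathcal N$ for the meager and null ideals, $\sigma\mathcal C_0$ for the σ-ideal generated by tame Cantor sets, and $\mathcal I_A$ for the least topologically invariant σ-ideal containing $A$.

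### Known results

Banakh, Morayne, Rałowski and Żeberski [1] proved that every invariant ideal satisfies $\sigma\mathcal C_0\subseteq\mathcal I\subseteq\mathcal M$, has the same covering and uniformity numbers as $\mathcal M$, and satisfies
$$\operatorname{add}(\mathcal I)\le\operatorname{add}(\mathcal M),\qquad \operatorname{cof}(\mathcal I)\ge\operatorname{cof}(\mathcal M).$$
They proved equality for $\sigma\mathcal C_0$ and for the ideals generated by closed sets of dimension at most $k<n$. They also showed that the ideal generated by planar arcs has additivity $\omega_1$ and cofinality $\mathfrak c$. On the line, $\mathcal M$ is the only invariant ideal. In [2] they used a theorem of Solecki [12] to obtain equality for a large class of ideals on the Hilbert cube.

To my knowledge no other values were known on $\mathbb R^n$, and both problems posed in [1] have remained open.

**Problem 1.** If $\mathcal I=\mathcal I_A$ has a Borel base, must $\operatorname{add}(\mathcal I)\in\{\omega_1,\operatorname{add}(\mathcal M)\}$ and $\operatorname{cof}(\mathcal I)\in\{\operatorname{cof}(\mathcal M),\mathfrak c\}$?

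**Problem 2 (Sabok).** For $n\ge2$, are there $2^{\mathfrak c}$ invariant ideals with Borel base on $\mathbb R^n$?

### New results

All four theorems are proved in ZFC.

**Theorem A.** Every invariant ideal on $\mathbb R^2$ other than $\sigma\mathcal C_0$ and $\mathcal M$ has additivity $\omega_1$ and cofinality $\mathfrak c$.

**Theorem B.** For $n\ge3$ there is an invariant ideal $\mathcal J$ on $\mathbb R^n$, with σ-compact base, such that
$$\operatorname{add}(\mathcal J)=\operatorname{add}(\mathcal N),\qquad\operatorname{cof}(\mathcal J)=\operatorname{cof}(\mathcal N).$$
For $n\ge6$ one can take $\mathcal J=\mathcal I_A$ with $A$ compact.

**Theorem C.** Let $n\ge3$. The additivities of invariant ideals on $\mathbb R^n$ are exactly the regular cardinals in $[\omega_1,\operatorname{add}(\mathcal M)]$. Every cardinal $\lambda\in[\operatorname{cof}(\mathcal M),\mathfrak c]$ with $\operatorname{cf}([\lambda]^{\le\omega},\subseteq)=\lambda$ is the cofinality of an invariant ideal.

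**Theorem D.** For $n\ge2$ there are exactly $2^{\mathfrak c}$ invariant ideals on $\mathbb R^n$, and $2^{\mathfrak c}$ of them have a σ-compact base.

By [9], it is consistent that
$$\omega_1<\operatorname{add}(\mathcal N)<\operatorname{add}(\mathcal M)\quad\text{and}\quad\operatorname{cof}(\mathcal M)<\operatorname{cof}(\mathcal N)<\mathfrak c.$$
So Problem 1 has a positive answer for $n\le2$, while both its assertions consistently fail for $n\ge6$. For $n=3,4,5$ our counterexample is not shown to have a single generator, and Problem 1 remains open in those dimensions.

### Quoted results

Besides textbook topology and descriptive set theory [8, 10], we use the following.

**(Q1)** [4] We have $\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\}$ and $\operatorname{cof}(\mathcal M)=\max\{\mathfrak d,\operatorname{non}(\mathcal M)\}$. Also $\operatorname{add}(\mathcal N)\le\operatorname{add}(\mathcal M)$ and $\operatorname{cof}(\mathcal M)\le\operatorname{cof}(\mathcal N)$.

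**(Q2)** (Bartoszyński; see [4].) Let $h(m)\to\infty$. A *slalom of width $h$* is a sequence of sets $\varphi(m)$ with $|\varphi(m)|\le h(m)$. It *captures* $a$ if $a(m)\in\varphi(m)$ for all large $m$. Then $\operatorname{add}(\mathcal N)$ is the least size of a subset of $\omega^\omega$ not captured by one such slalom, and $\operatorname{cof}(\mathcal N)$ is the least number of such slaloms needed to capture all of $\omega^\omega$.

**(Q3)** (Pontryagin; see [7, Example 1.9].) For each prime $p$ there is a 2-dimensional compactum of cohomological dimension 2 over $\mathbb Z/p$ and 1 over $\mathbb Z/p'$ for all primes $p'\ne p$.

**(Q4)** (Bryant [5].) If $n\ge5$ and $n\ge2k+2$, every homeomorphism between compact subsets of $\mathbb R^n$ of dimension at most $k$ with uniformly locally simply connected (1-ULC) complements extends to a homeomorphism of $\mathbb R^n$.

**(Q5)** (Solecki [11].) If an analytic set cannot be covered by countably many members of a family $\mathcal F$ of closed sets, neither can some $G_\delta$ subset of it. Discarding the relatively open pieces that can be covered, we obtain in $\mathbb R^n$ a nonempty bounded $G_\delta$ subset $E$ with $\overline{E\cap U}\notin\mathcal F$ for every open $U$ meeting $E$.

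**(Q6)** [6] If $G$ is a dense $G_\delta$ in $(0,1)$, then $(0,1)=\psi_0(G)\cup\psi_1(G)$ for two homeomorphisms $\psi_0,\psi_1$ of $(0,1)$. These extend to homeomorphisms of $\mathbb R$.

Sections 2–5 prove Theorems B and C. Sections 6 and 7, which prove Theorems A and D, are independent of them.

## 2. Regular classes

A *regular class* is a topologically invariant family $\mathcal E=\bigcap_{l\in\omega}\mathcal V_l$ of compact subsets of $\mathbb R^n$, where each *test* $\mathcal V_l$ is a nonempty family of compact sets such that:

- **(R1)** $\mathcal V_l$ is closed under taking compact subsets;
- **(R2)** every member of $\mathcal V_l$ has a compact neighbourhood in $\mathcal V_l$;
- **(R3)** $V\cup K\in\mathcal V_l$ whenever $V\in\mathcal V_l$ and $K\in\mathcal E$.

A set *passes* a test if it belongs to it. The family of all compact sets is regular, and so is any countable intersection of regular classes.

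A compact set $K$ covered by countably many sets $K_i\in\mathcal E$ belongs to $\mathcal E$. Indeed, each test contains sets $V_0\subseteq V_1\subseteq\cdots$ with $K_i\subseteq\operatorname{int}V_i$, and one of them contains $K$.

Regularity is a variant of Solecki's property $(*)$, and the next lemma is essentially known [2, 12]. Our proof follows the method of [1].

**Lemma 2.1.** Let $\mathcal P=\prod_{i\in\omega}\mathcal E_i$ be a product of regular classes, ordered by coordinatewise inclusion. Then $\mathcal P$ has a cofinal subset of size at most $\operatorname{cof}(\mathcal M)$. If $\mathcal A\subseteq\mathcal P$ and $|\mathcal A|<\operatorname{add}(\mathcal M)$, there is a countable $\mathcal H\subseteq\mathcal P$ such that each member of $\mathcal A$ lies below a member of $\mathcal H$.

*Proof.* Let $\mathcal V_{il}$ be the tests of $\mathcal E_i$. Let $\Omega$ be the Polish space of arrays $c=(V_{ilr})$ of finite unions of closed rational cubes with $V_{ilr}\in\mathcal V_{il}$ and $V_{ilr}\subseteq V_{il,r+1}$. For $g:\omega^2\to\omega$ define $H(c,g)\in\mathcal P$ by
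$$H(c,g)_i=\bigcap_l V_{i,l,g(i,l)}.$$
Fix $K=(K_i)\in\mathcal P$. By (R1)–(R3), comeagerly many $c$ satisfy $\forall i,l\ \exists r\ (K_i\subseteq V_{ilr})$. For such $c$ there is $g_K$ with $K\le H(c,g)$ for all $g\ge g_K$.

For the first assertion, let $c$ range over a nonmeager set of size at most $\operatorname{non}(\mathcal M)$, and $g$ over a pointwise dominating family of size $\mathfrak d$. For the second, choose one $c$ that works for all $K\in\mathcal A$, and let $g$ range over the finite modifications of an eventual bound for the $g_K$. ∎

An *independent system* consists of regular classes $\mathcal B,\mathcal E_0,\mathcal E_1,\dots$ and compacta $\Pi_j\in\mathcal B$ such that
$$\Pi_j\in\mathcal E_i\iff i\ne j.$$
Each $\Pi_j$ is nonempty, so the regular class $\mathcal B\cap\bigcap_j\mathcal E_j$ contains all finite sets. It also contains a Cantor set: use (R2) to build a Cantor scheme of balls whose $l$-th level passes the $l$-th test.

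## 3. Two independent systems

### 3.1. A system for $n\ge3$

Call a loop *$q$-null in $U$* if it represents a product of $q$-th powers in the fundamental group of $U$. This depends only on its free homotopy class and is witnessed in a compact subset of $U$.

Let $\mathcal E[q]$ consist of the compact $K\subseteq\mathbb R^n$ such that, for every open $U$, every loop $q$-null in $U$ is a uniform limit of loops $q$-null in $U\setminus K$. This class is regular. Its tests are the nonempty families
$$\mathcal V(U,\mathcal O)=\{V:\text{some loop in }\mathcal O\text{ is $q$-null in }U\setminus V\},$$
where $U$ is a finite union of open rational balls and $\mathcal O$ belongs to a countable base of $C(S^1,\mathbb R^n)$. Compactness of witnesses gives (R2) and shows that these tests suffice. For (R3), apply the definition of $\mathcal E[q]$ to $U\setminus V$.

We use the clasp of Alexander's horned sphere, with extra twists.

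**Lemma 3.1.** Let $\Gamma$ be a finite nonabelian simple group whose exponent does not divide $q$. Let $Q$ be a 3-ball with equator $\mu$. There is a finite polygonal graph $T\subseteq Q$, meeting $\partial Q$ exactly in the two poles, such that $\mu$ is $q$-null in $Q\setminus T$ and every element of $\Gamma$ is the image of $\mu$ under a homomorphism $\pi_1(Q\setminus T)\to\Gamma$.

*Proof.* Take the two-strand braid with $q$ full twists. Join both ends of the first strand to a vertex on the left, and both ends of the second to a vertex on the right. Join these vertices to the respective poles, introducing no further crossings. Call this graph a *clasp*.

In its Wirtinger presentation each relation defines one new generator. Hence the group of its complement in the ball is free on the bottom meridians $x,y$, and so on $x$ and $u=xy$. With suitable orientation conventions, the top meridian of the first strand is $u^qxu^{-q}$. The relation at the left vertex shows that the equator is conjugate to $[x,u^q]^{\pm1}$. In particular it is $q$-null.

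The possible images of this equator in $\Gamma$ form a conjugation-invariant set containing $1$. As $\Gamma$ has trivial centre and a nontrivial $q$-th power, this set is not $\{1\}$. By simplicity and finiteness, there is $r$ such that every element of $\Gamma$ is a product of $r$ such images.

Split the middle of the axis of $Q$ into $r$ parallel arcs with common endpoints. The group of the complement is free on their meridians, and $\mu=\mu_1\cdots\mu_r$. Replace a short piece of each arc by a clasp. By van Kampen's theorem the resulting graph has both properties. ∎

**Proposition 3.2.** For $n\ge3$ there is an independent system in $\mathbb R^n$.

*Proof.* Let $p_j$ be distinct odd primes. The simple group $\Gamma_j=\mathrm{SL}_2(2^{p_j})$ has order $q_j=2^{p_j}(2^{2p_j}-1)$. It has an element of order $2^{p_j}-1$, which is coprime to $q_i$ for $i\ne j$. Put $\mathcal E_j=\mathcal E[q_j]$, and let $\mathcal B$ consist of all compact sets.

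Fix $j$, put $D=[0,1]^{n-3}$, and fix a circle $\gamma_0\subseteq\mathbb R^3$. Call a finite polygonal graph $G\subseteq\mathbb R^3\setminus\gamma_0$ *essential* if some homomorphism $\pi_1(\mathbb R^3\setminus G)\to\Gamma_j$ does not kill $\gamma_0$. An unknot linking $\gamma_0$ once is essential.

*Claim.* If $G$ is essential and $\mathcal V(U,\mathcal O)$ is a test of $\mathcal E_i$ with $i\ne j$, then every neighbourhood of $G$ contains an essential $G'$ such that $G'\times D$ passes this test.

Take $\gamma\in\mathcal O$ that is $q_i$-null in $U$. The polyhedron $G\times D$ has codimension two. By general position we may assume that $\gamma$ misses it and is homotopic in $U\setminus(G\times D)$ to a product of $q_i$-th powers and conjugates of finitely many meridians $\partial\Delta_l\times\{s_l\}$. Here $\Delta_l\times\{s_l\}\subseteq U$, and $\Delta_l$ is a small disc perpendicular to an edge of $G$, meeting $G$ only at its centre.

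About the distinct centres choose disjoint balls $Q$ inside the given neighbourhood. Take them so small that:

- $Q$ meets $G$ in a diameter and misses $\gamma_0$ and the discs with other centres;
- $Q\times D$ misses the homotopy above, including the meridians;
- $Q\times\{s_l\}\subseteq U$ whenever $Q$ and $\Delta_l$ are concentric.

Replace each diameter by the graph of Lemma 3.1 for $\Gamma_j$ and $q_i$. The resulting $G'$ is essential by van Kampen's theorem. Each meridian is $q_i$-null in $U\setminus(G'\times D)$, and hence so is $\gamma$. This proves the claim.

List all tests of all $\mathcal E_i$ with $i\ne j$. The claim and (R2) give decreasing compact neighbourhoods $W_l\subseteq\mathbb R^3\setminus\gamma_0$ of essential graphs $G_l$ such that $W_l\times D$ passes the $l$-th test. Put $X=\bigcap_lW_l$ and $\Pi_j=X\times D$. Then $\Pi_j\in\mathcal E_i$ for $i\ne j$.

Suppose $\Pi_j\in\mathcal E_j$. Using $U=\mathbb R^3\times(0,1)^{n-3}$, we find that $\gamma_0$ is $q_j$-null in $\mathbb R^3\setminus X$. By compactness it is $q_j$-null in some $\mathbb R^3\setminus W_l$, hence in $\mathbb R^3\setminus G_l$. Since $q_j=|\Gamma_j|$, this contradicts the essentiality of $G_l$. ∎

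### 3.2. A system for $n\ge6$

For a finite complex $M$, write $X\,\tau\,M$ if every map from a closed subset of $X$ to $M$ extends over $X$. The class $\mathcal E(M)$ of compact $K\subseteq\mathbb R^n$ with $K\,\tau\,M$ is regular. Its tests are
$$\{V: f\text{ extends over }F\cup V\},$$
where $F$ is a finite union of closed rational cubes and $f$ belongs to a countable dense subset of $C(F,M)$. Conditions (R1) and (R3) are immediate, and (R2) holds because $M$ is an ANR. The tests suffice because maps to $M$ extend to neighbourhoods, close maps are homotopic, and extendability is homotopy invariant.

A compact set is a *$Z_2$-set* if the maps $[0,1]^2\to\mathbb R^n$ missing it are dense. These sets form a regular class, with tests $\{V:\text{some }f\in\mathcal O\text{ misses }V\}$ for nonempty basic open $\mathcal O$. The complement of a $Z_2$-set is 1-ULC: span a small loop by a small disc and perturb the disc off the set.

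Every compactum of dimension at most 2 embeds in $\mathbb R^n$, $n\ge6$, as a $Z_2$-set. Indeed, by the usual proof of the Menger–Nöbeling theorem [8, §1.11], a generic map is an embedding that misses all rational affine 2-planes.

Let $\mathcal B$ be the class of $Z_2$-sets of dimension at most 2. It is regular, since $\dim K\le2$ means $K\,\tau\,S^2$. Let $M_j=S^1\cup_{p_j}e^2$, where $p_j$ is the $j$-th prime, and put $\mathcal E_j=\mathcal E(M_j)$.

The complex $M_j$ is the 2-skeleton of $K(\mathbb Z/p_j,1)$. By cellular approximation, a compactum $X$ of dimension at most 2 satisfies $X\,\tau\,M_j$ exactly when $\dim_{\mathbb Z/p_j}X\le1$; compare [7, Theorem 1.1]. So the compacta of (Q3), embedded as $Z_2$-sets, complete an independent system.

## 4. Proof of Theorem B

Fix any independent system. For compact $K$, let $K^{(j)}$ be the set of points of $K$ that have no compact neighbourhood in $K$ belonging to $\mathcal E_j$. This set is compact and increases with $K$. Every compact subset of $K\setminus K^{(j)}$ belongs to $\mathcal E_j$.

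The *order* of an indexed family of sets is the largest number of its members with a common point. Partition $\omega$ into blocks $L_m$ with $|L_m|=2^{m^2}$, and put
$$\mathcal K_k=\{K\in\mathcal B:\ (K^{(j)})_{j\in L_m}\text{ has order at most }2^{km}\text{ for every }m\}.$$
Let $\mathcal J$ be the σ-ideal generated by $\bigcup_k\mathcal K_k$. It is topologically invariant and contains a Cantor set. An interior point of $K$ lies in every $K^{(j)}$, so members of $\mathcal K_k$ are nowhere dense. Thus $\mathcal J$ is an invariant ideal.

### 4.1. $\operatorname{add}(\mathcal J)\ge\operatorname{add}(\mathcal N)$ and $\operatorname{cof}(\mathcal J)\le\operatorname{cof}(\mathcal N)$

An *$m$-frame* is an array $(O_{ij})_{i\le m,\,j\in L_m}$ of finite unions of open rational cubes such that $(\overline{O_{ij}})_{j\in L_m}$ has order at most $2^{im}$ for each $i$. There are countably many frames.

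For $A\in\mathcal J$ fix $K_i\in\mathcal K_i$ with $A\subseteq\bigcup_iK_i$. A finite family of compact sets can be enlarged to neighbourhoods without increasing its order. So there are $m$-frames $f_A(m)=(O^A_{ij})$ with $K_i^{(j)}\subseteq O^A_{ij}$.

Let $\mathcal P=\prod_i\mathcal B\times\prod_{i,j}\mathcal E_j$. Define $H^A\in\mathcal P$ by $H^A_i=K_i$ and $H^A_{ij}=K_i\setminus O^A_{ij}$ for $j\in L_m$, $m\ge i$. Its other entries are empty.

Let $\varphi$ be a slalom in which $\varphi(m)$ consists of at most $2^m$ $m$-frames. Let $O^\varphi_{ij}$ be the union of their $(i,j)$ entries. Then $(\overline{O^\varphi_{ij}})_{j\in L_m}$ has order at most $2^{(i+1)m}$. For $H\in\mathcal P$ and $i\le r$ put
$$F_{ir}=H_i\cap\bigcap_{m\ge r}\bigcap_{j\in L_m}\bigl(H_{ij}\cup\overline{O^\varphi_{ij}}\bigr),\qquad B(\varphi,H)=\bigcup_{r}\bigcup_{i\le r}F_{ir}.$$
For $m\ge r$ and $j\in L_m$ we have $F_{ir}^{(j)}\subseteq\overline{O^\varphi_{ij}}$. For $m<r$ we have $|L_m|\le2^{rm}$. Hence $F_{ir}\in\mathcal K_{r+1}$ and $B(\varphi,H)\in\mathcal J$.

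If $\varphi$ captures $f_A$ and $H^A\le H$, then each $K_i$ lies in $F_{ir}$ for large $r$, so $A\subseteq B(\varphi,H)$. Both inequalities now follow from (Q1), (Q2) and Lemma 2.1.

### 4.2. The reverse inequalities

By (Q2), it suffices to find $X_a\in\mathcal K_0$, for $a\in\omega^\omega$, such that for each $B\in\mathcal J$ a single slalom of width $(m+1)2^{m^3}$ captures $\{a:X_a\subseteq B\}$.

**Building blocks.** Fix a Cantor set belonging to $\mathcal B\cap\bigcap_j\mathcal E_j$ in the open unit ball. Identify each $L_m^\omega$ with a compact subset of it. For fixed $m,i$, the compact sets
$$C_{mij}=\{c\in L_m^\omega:c(i)=j\},\qquad j\in L_m,$$
are disjoint. Add to $C_{mij}$ a sequence of similar copies of $\Pi_j$, with diameters tending to zero, that accumulates exactly on $C_{mij}$. Do this so that the resulting compacta $T_{mij}$, $j\in L_m$, are still disjoint and lie in the unit ball. Then
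$$T_{mij}\in\mathcal B\cap\bigcap_{l\ne j}\mathcal E_l,\qquad C_{mij}\subseteq T_{mij}^{(j)}.$$

**Construction.** For $s\in\omega^{<\omega}$ we build a compact set $X_s$ and a finite union $W_s$ of closed balls with $X_s\subseteq\operatorname{int}W_s$. Start with the origin and the unit ball.

Let $|s|=m$. Choose a finite set $Z_s\subseteq\operatorname{int}W_s$ that is $2^{-m}$-dense in $W_s$. About its points choose disjoint closed balls $B_z\subseteq\operatorname{int}W_s$ of radius less than $2^{-m}$. Let $\lambda_z$ be a similarity from the unit ball onto $B_z$. For each successor $u=s^\frown i$ put
$$D_{uj}=\bigcup_{z\in Z_s}\lambda_z(T_{mij})\quad(j\in L_m),\qquad X_u=X_s\cup\bigcup_{j\in L_m}D_{uj}.$$
Choose open sets $O_{uj}\supseteq D_{uj}$, $j\in L_m$, with disjoint closures.

We have $X_u\in\mathcal B$. Also $X_u\setminus O_{u|(r+1),j}\in\mathcal E_j$ for all $r\le m$ and $j\in L_r$. By (R1) and (R2), we can choose $W_u\subseteq W_s$ so that $W_u$ passes the first $m$ tests of $\mathcal B$, and each of the finitely many sets $W_u\setminus O_{u|(r+1),j}$ passes the first $m$ tests of $\mathcal E_j$.

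Put $X_a=\bigcap_mW_{a|m}$. It contains every $X_{a|m}$ and belongs to $\mathcal B$. Moreover $X_a^{(j)}\subseteq\overline{O_{a|(m+1),j}}$ for $j\in L_m$. Hence $X_a\in\mathcal K_0$.

**Verification.** Let $B\in\mathcal J$. By Baire's theorem, $\{a:X_a\subseteq B\}$ is covered by countably many sets
$$S=\{a:\ X_a\cap B(y,\rho)\ne\emptyset,\ \ X_a\cap B(y,2\rho)\subseteq F\},$$
where $y,\rho$ are rational and $F\in\mathcal K_k$ for some $k$. Fix such an $S$, and take $m_0>k$ with $2^{1-m_0}<\rho$.

We claim that if $|s|=m\ge m_0$, then the members of $S$ extending $s$ take at most $2^{km}$ values at $m$. Otherwise choose $2^{km}+1$ distinct such values $i_l$, and as many distinct labels $j_l\in L_m$. Since $W_s$ meets $B(y,\rho)$, some $z\in Z_s$ has $B_z\subseteq B(y,2\rho)$. So $F$ contains every $\lambda_z(T_{mi_lj_l})$. Choose $c\in L_m^\omega$ with $c(i_l)=j_l$ for all $l$. Then $\lambda_z(c)$ lies in every $F^{(j_l)}$, contradicting $F\in\mathcal K_k$.

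Split each $S$ according to $a|m_0$. By the claim, each part takes at most $2^{km^2}\le2^{m^3}$ values at every $m\ge m_0$. Enumerate all parts of all the sets $S$ as $S_0,S_1,\dots$. Let $\varphi(m)$ be the union of those sets $\{a(m):a\in S_l\}$, $l\le m$, that have size at most $2^{m^3}$. This is the required slalom.

With Proposition 3.2, this proves the first assertion of Theorem B.

### 4.3. A single generator

Now let $n\ge6$ and use the system of §3.2.

**Lemma 4.1.** Some member of $\mathcal K_k$ contains a homeomorphic copy of every member of $\mathcal K_k$.

*Proof.* We use a closing-off argument in the style of Mardešić's factorization theorem. Let $S$ be the topological sum of all $K\in\mathcal K_k$. On each summand choose continuous $v_j:K\to[0,1]$, equal to 1 on $K^{(j)}$, such that $(\{v_j>0\})_{j\in L_m}$ has order at most $2^{km}$. Put $S_j=\{v_j\le1/2\}$, and also $S_{-1}=S$ and $M_{-1}=S^2$. Working summand by summand gives $S_j\,\tau\,M_j$ for all $j\ge-1$.

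We construct maps $\pi_r:S\to Q_r$ into compact metrizable spaces. Let
$$\pi_0:S\to Q_0=(\mathbb R^n\cup\{\infty\})\times[0,1]^\omega$$
consist of the inclusions of the summands and the functions $v_j$.

Given $\pi_r$, consider the countably many triples $(j,F,f)$ in which $F$ is the closure of a finite union of basic open subsets of $Q_r$, and $f$ belongs to a countable dense subset of $C(F,M_j)$. Extend $f\pi_r$ from $S_j\cap\pi_r^{-1}(F)$ to a map $S_j\to M_j$. Then extend it to a map from $S$ into a cube containing $M_j$. Append all these maps to $\pi_r$ as new coordinates, obtaining $\pi_{r+1}$.

Let $\pi:S\to Q$ be the map given by all the coordinates, and let $q_r:Q\to Q_r$ be the projections. Put $U=\overline{\pi(S)}$ and $U_j=\overline{\pi(S_j)}$. The map $\pi$ embeds every summand in $U$.

We check that $U_j\,\tau\,M_j$. Let $D\subseteq U_j$ be closed and $g:D\to M_j$. Extend $g$ to a neighbourhood of $D$ in $Q$ and freeze all coordinates added after a sufficiently late stage $r$. This shows that $g$ is close to, and hence homotopic to, $fq_r|D$ for a listed triple with $q_r(D)\subseteq\operatorname{int}F$. The corresponding new coordinate maps $U_j$ into $M_j$. By density it agrees with $fq_r$ on $U_j\cap q_r^{-1}(\operatorname{int}F)$, which contains $D$. So $g$ extends by the homotopy extension theorem.

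In particular $\dim U\le2$. The $v_j$ extend to $U$ as coordinates, and by density the order bounds on $(\{v_j>0\})_{j\in L_m}$ persist. The open set $\{v_j<1/2\}$ lies in $U_j$, so $U^{(j)}\subseteq\{v_j>0\}$. Thus $U$, embedded in $\mathbb R^n$ as a $Z_2$-set, belongs to $\mathcal K_k$. ∎

Take one such universal set for each $k$. Let $A$ consist of similar copies of these sets converging to a point, together with that point. Then $A$ is compact and $A\in\mathcal J$. By (Q4), every member of every $\mathcal K_k$ is carried into $A$ by a homeomorphism of $\mathbb R^n$. Hence $\mathcal J=\mathcal I_A$, and Theorem B is proved. ∎

## 5. Proof of Theorem C

Use the system of Proposition 3.2, and put $\operatorname{supp}K=\{j:K\notin\mathcal E_j\}$. For $a\subseteq\omega$, the class $\mathcal E^a=\{K:\operatorname{supp}K\subseteq a\}$ is regular.

For infinite $a$, list its elements as $(j_m)$, each infinitely often. Run the construction of §4.2 along a single branch, placing copies of $\Pi_{j_m}$ in the balls $B_z$ at step $m$ and making the next neighbourhood pass the first $m$ tests of $\mathcal E^a$. This gives a nonempty $Y_a\in\mathcal E^a$ in which every nonempty relatively open set contains a similar copy of each $\Pi_j$, $j\in a$. By Baire's theorem,
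$$Y_a\subseteq\bigcup_{l\in\omega}K_l,\ K_l\text{ compact}\quad\Longrightarrow\quad a\subseteq\operatorname{supp}K_l\text{ for some }l.\tag{1}$$

For a nonempty family $\mathcal A$ of infinite, coinfinite subsets of $\omega$, let $\mathcal I(\mathcal A)$ be the σ-ideal generated by the classes $\mathcal E^{a\cup F}$, with $a\in\mathcal A$ and $F$ finite. It contains a Cantor set and its generators are nowhere dense, so it is an invariant ideal.

**Additivity.** Let $\kappa\in[\omega_1,\operatorname{add}(\mathcal M)]$ be regular. Since $\kappa\le\mathfrak b$, there is a chain $\mathcal A=\{a_\alpha:\alpha<\kappa\}$ that is strictly increasing modulo finite sets. By (1), $\bigcup_\alpha Y_{a_\alpha}\notin\mathcal I(\mathcal A)$.

On the other hand, any family of fewer than $\kappa$ generators lies in $\bigcup_F\mathcal E^{a_\alpha\cup F}$ for a single $\alpha$. Its union belongs to the ideal by Lemma 2.1. So the additivity is $\kappa$. Conversely, the additivity of an invariant ideal is regular, uncountable, and at most $\operatorname{add}(\mathcal M)$ by [1].

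**Cofinality.** Let $\mathcal A$ be almost disjoint of size $\lambda$. By (1), each member of $\mathcal I(\mathcal A)$ contains only countably many $Y_a$ with $a\in\mathcal A$. So the cofinality is at least $\lambda$.

For countable $\mathcal A_0\subseteq\mathcal A$, apply Lemma 2.1 with each generating class repeated infinitely often. This gives $\operatorname{cof}(\mathcal I(\mathcal A_0))\le\operatorname{cof}(\mathcal M)$. Letting $\mathcal A_0$ range over a cofinal family of size $\lambda$ gives the upper bound. ∎

## 6. Proof of Theorem A

Consider the following property of an invariant ideal $\mathcal I$ on $\mathbb R^2$.

**(U)** For every family $(A_t)_{t\in2^\omega}$ in $\mathcal I$, some analytic $B\in\mathcal I$ contains $A_t$ for uncountably many $t$.

If (U) fails, then $\operatorname{add}(\mathcal I)=\omega_1$ and $\operatorname{cof}(\mathcal I)=\mathfrak c$. So assume that (U) holds and $\mathcal I\ne\sigma\mathcal C_0$. We prove in three steps that $\mathcal I=\mathcal M$.

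### Step 1. Arcs in the closure

*There is a nonempty $G_\delta$ set $E\in\mathcal I$ such that every open set meeting $E$ contains an arc lying in $\overline E$.*

Planar Cantor sets are tame, so closed sets containing no nondegenerate continuum belong to $\sigma\mathcal C_0$. By (Q5) there is a nonempty bounded $G_\delta$ set $E_0\in\mathcal I$ such that the union $L^\circ$ of the nondegenerate continua in $L=\overline{E_0}$ is dense in $L$. By boundary bumping, every point of $L^\circ$ lies in arbitrarily small nondegenerate continua in $L$.

**A family of homeomorphisms.** We define increasing finite sets $F_m\subseteq L^\circ$ and homeomorphisms $h_s$, $s\in2^m$, starting with $F_0=\emptyset$ and $h_\emptyset=\mathrm{id}$.

At stage $m$ take a small $\delta>0$ and a finite set $V_m$, with $F_m\subseteq V_m\subseteq L^\circ$, whose open $\delta$-neighbourhood contains $L$. For $v\in V_m$ choose a nondegenerate continuum $K_v\subseteq L$ through $v$ of diameter less than $\delta$. For each ordered pair with $|v-v'|<3\delta$, including $v=v'$, choose $q_{vv'}\in K_v$ and $r_{vv'}\in K_{v'}$. Take all these points distinct and outside $V_m$. Together with $V_m$ they form $F_{m+1}$.

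There is a Lipschitz homeomorphism $\phi_m$ that fixes $V_m$, sends each $r_{vv'}$ to $q_{vv'}$, and moves points by at most $10\delta$. To obtain it, choose axes in which the points involved have distinct abscissae and distinct ordinates, and compose a vertical and a horizontal piecewise linear shear. Put
$$h_{s0}=h_s,\qquad h_{s1}=h_s\phi_m.$$
For small enough $\delta<2^{-m}$, these maps and their inverses are within $2^{-m}$ of $h_s$ and $h_s^{-1}$ respectively. The limits $h_t$, $t\in2^\omega$, are homeomorphisms depending continuously on $t$. Also $h_t=h_{t|m}$ on $F_m$.

*Claim.* If $P\subseteq2^\omega$ is nonempty and perfect, and $U$ is an open set meeting $L$, then the closure of $\bigcup_{t\in P}h_t(L\cap U)$ contains an arc.

A *link* is a tuple $(s,O,a,b)$ in which $s$ is an initial segment of a member of $P$, the set $O\subseteq U$ is open, and $a,b\in F_{|s|}$ lie in a common continuum $K\subseteq L\cap O$. Its *ends* are $h_s(a)$ and $h_s(b)$. Its *body* is the closure of $\bigcup\{h_t(L\cap O):s\subset t\in P\}$, and contains the ends. There is a link with distinct ends, because $K_v\subseteq U$ for some $v$ at every late stage.

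Given a link, choose a splitting node $s'\supseteq s$ of $P$ of large length $m$, and use the data of stage $m$. Since $K$ is connected, there is a sequence $a=v_0,\dots,v_l=b$ in $V_m$, within $\delta$ of $K$, with consecutive distances less than $3\delta$. For consecutive $v,v'$ take the links
$$(s'0,B(v,2\delta),v,q_{vv'}),\qquad(s'1,B(v',2\delta),r_{vv'},v').$$
They fit end to end and form a chain from $h_s(a)$ to $h_s(b)$. For large $m$ their bodies lie in the original body and are as small as we wish.

Iterate this refinement. The polygonal paths through the ends, parametrized by successive subdivisions of $[0,1]$, converge uniformly to a nonconstant path in the first body. Its image contains an arc, proving the claim.

By (U), some analytic $B\in\mathcal I$ contains $h_t(E_0)$ for uncountably many $t$. Suppose $B$ is covered by countably many closed sets containing no arcs. By Baire's theorem in $E_0$, there are one such set $F$ and one basic open $U$ meeting $L$ with $h_t(L\cap U)\subseteq F$ for uncountably many $t$. The set of all such $t$ is closed, so it contains a perfect set. This contradicts the claim. Applying (Q5) to $B$ now gives $E$.

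### Step 2. $\mathcal I$ contains all arcs

By the Schoenflies theorem and (Q6), it suffices to find a member of $\mathcal I$ that is comeager in some arc. If an arc in $\overline E$ has nonempty interior in $\overline E$, then $E$ will do. So assume that every arc in $\overline E$ is nowhere dense in $\overline E$.

**(a) A model set.** Enumerate the rational open subintervals of $(0,1)$ as $W_1,W_2,\dots$. Inductively choose an open interval $J_r\subseteq W_r$ of length less than $2^{-r}$, and disjoint nondegenerate closed intervals $I(r,u)\subseteq J_r$ for $u\in2^{<\omega}$. The *corners* of $I(r,u)$ are its endpoints and those of its middle third. We require $J_r$ to avoid all corners from earlier stages. This is possible because they form a nowhere dense set.

Any two of the intervals $I(r,u)$ are disjoint or nested. List them as $I_1,I_2,\dots$ by nonincreasing length, and write $I(r,u)=I_{d(r,u)}$. If $I_e\subsetneq I_d$, then $e>d$ and $I_e$ avoids the corners of $I_d$.

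Let $M_d$ be the closed middle third of $I_d$, and let $\eta_d=10^{-d}$. Let $\psi_d$ be the continuous function equal to $0$ off $I_d$, equal to $\eta_d$ on $M_d$, and linear on the two outer thirds. For $t\in2^\omega$ put
$$f_t=\sum_{r,l}\psi_{d(r,t|l)}.$$
Fix $t$ and $r$. If $t'\ne t$ is close enough to $t$, then for all large $l$ the index $d=d(r,t|l)$ satisfies
$$f_t-f_{t'}=0\text{ on }\partial I_d,\quad f_t-f_{t'}=\eta_d\text{ on }\partial M_d,\quad |f_t-f_{t'}|\le2\eta_d\text{ on }I_d.\tag{2}$$
Indeed, only finitely many $I_e$ contain $J_r$, and their terms cancel when $t'$ is close to $t$. Once $t'|l\ne t|l$, the difference on $I_d$ is $\psi_d$ plus terms $\pm\psi_e$ with $I_e\subsetneq I_d$.

A *node* is a finite sequence $\sigma=(d_1,\dots,d_k)$ with $I_{d_{i+1}}\subseteq M_{d_i}$. Put $M_\sigma=M_{d_k}$, $M_\emptyset=[0,1]$ and $c_\sigma=\sum_i\eta_{d_i}$. An infinite branch $\beta$ determines a point $x_\beta\in\bigcap_kM_{\beta|k}$ and a number $c_\beta=\lim_kc_{\beta|k}$. Let $Z$ be the set of all points $(x_\beta,c_\beta)$.

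**(b) $Z$ belongs to $\mathcal I$.** Put $R_\emptyset=[-1,2]\times[-1,1]$. For a node $\sigma$ ending in $d$, put
$$R_\sigma=I_d\times[c_\sigma-\eta_d/2,\ c_\sigma+\eta_d/2].$$
The rectangles $R_{\sigma^\frown e}$ lie in $\operatorname{int}R_\sigma$, in disjoint horizontal strips above height $c_\sigma$. Each point $(x_\beta,c_\beta)$ lies in all $R_{\beta|k}$.

Write $E=\bigcap_{k\ge1}O_k$ with $O_k$ open. We construct homeomorphisms $H_k$ of the plane such that $H_k(E)$ meets $\operatorname{int}R_\sigma$ for all $|\sigma|=k$. For $k\ge1$ we also require $H_k^{-1}(R_\sigma)$ to lie in $O_k$ and have diameter less than $2^{-k}$. Let $H_0$ be a suitable translation. To obtain $H_{k+1}$, make the following three changes inside each $R_\sigma$ with $|\sigma|=k$, keeping its boundary fixed.

1. Straighten an arc of $\overline{H_k(E)}\cap\operatorname{int}R_\sigma$ to a segment. The arc is nowhere dense in $\overline{H_k(E)}$, so along some subsegment the image of $E$ accumulates everywhere from one fixed side. Move this subsegment onto $M_\sigma\times\{c_\sigma\}$, with that side upwards.
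2. List the successors of $\sigma$ as $\sigma^\frown e_i$, with $e_1<e_2<\cdots$. Choose points $p_i\in\operatorname{int}R_\sigma$ in the current image of $E$, with abscissae in $\operatorname{int}I_{e_i}$ and heights strictly decreasing to $c_\sigma$. Reparametrize the height, tapering to the identity at the sides of $R_\sigma$, so that $p_i$ moves to height $c_\sigma+\eta_{e_i}$.
3. Inside disjoint, slightly larger rectangles, expand a sufficiently small rectangle around each $p_i$ onto $R_{\sigma^\frown e_i}$.

At each level the rectangles are disjoint and their diameters form a null sequence, so these changes combine to a homeomorphism. All later changes preserve each $R_\sigma$ with $|\sigma|=k$ and fix the complement of their union. Thus $(H_k)$ and $(H_k^{-1})$ are uniformly Cauchy. The limit $H$ is a homeomorphism with $H^{-1}(Z)\subseteq E$. Hence $Z\in\mathcal I$.

**(c) Good nodes.** Put $p^t_\beta=(x_\beta,c_\beta-f_t(x_\beta))$. For each $t$ these points form the image of $Z$ under a shear. By (U) there are an analytic $B\in\mathcal I$ and an uncountable $T\subseteq2^\omega$ with $p^t_\beta\in B$ for all $t\in T$ and all $\beta$. Fix a continuous surjection $\pi:\omega^\omega\to B$. For $w\in\omega^{<\omega}$ put $B_w=\pi(\{\alpha:w\subset\alpha\})$.

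We use a Laver-type topology depending on $t$. A *$t$-tree with stem $\sigma$* is a set $S$ of nodes extending $\sigma$ such that:

- $\sigma\in S$, and $S$ is closed under initial segments that extend $\sigma$;
- if $\rho\in S$ and $J_r\subseteq M_\rho$, then $\rho^\frown d(r,t|l)\in S$ for all large $l$.

The part of the intersection of two $t$-trees above a common node is a $t$-tree. So their sets of branches $[S]$ form a base of a topology. This topology is Baire, since a decreasing sequence of $t$-trees with strictly growing stems has a common branch.

Call $\sigma$ *$(t,w)$-good* if, for some $t$-tree $S$ with stem $\sigma$, the set $\{\beta:p^t_\beta\in B_w\}$ is nonmeager in every nonempty open subset of $[S]$. The empty node is $(t,\emptyset)$-good for $t\in T$. A $(t,w)$-good node $\sigma$ has these properties:

- **(G1)** $p^t_\beta\in B_w$ for some branch $\beta$ through $\sigma$.
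- **(G2)** If $J_r\subseteq M_\sigma$, then $\sigma^\frown d(r,t|l)$ is $(t,w)$-good for all large $l$.
- **(G3)** Every $t$-tree with stem $\sigma$ contains a node that is $(t,w^\frown i)$-good for some $i$.

The first two are immediate. For (G3), intersect the given tree with $S$. Since $B_w=\bigcup_iB_{w^\frown i}$, the preimage of some $B_{w^\frown i}$ is nonmeager among the branches of this intersection. By the Banach category theorem it is everywhere nonmeager in a nonempty open subset. A sufficiently long initial segment of a branch in that subset is the required node.

Put $T(\sigma,w)=\{t\in T:\sigma\text{ is }(t,w)\text{-good}\}$. There are countably many such sets. Delete from $T$ every point that belongs to one of them without being a condensation point of it. Only countably many points are deleted, and afterwards no $T(\sigma,w)$ has an isolated point.

For $t\in T(\sigma,w)$, call $d$ *allowed for $(t,\sigma,w)$* if $\sigma^\frown d$ is a $(t,w)$-good node and (2) holds for some $t'\in T(\sigma,w)$. Whenever $J_r\subseteq M_\sigma$, the index $d(r,t|l)$ is allowed for all large $l$.

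**(d) Construction of the arc.** A *piece* is a tuple $(J,t,\sigma,w)$, where $J\subseteq M_\sigma$ is a closed interval and $t\in T(\sigma,w)$. It carries the function $c_\sigma-f_t$ on $J$, and $w$ is its *label*. We maintain a finite partition of $[0,1]$ into pieces whose functions agree at common endpoints. Start with one piece $([0,1],t,\emptyset,\emptyset)$.

Suppose $I_d\subseteq\operatorname{int}J$ and $d$ is allowed for $(t,\sigma,w)$, with witness $t'$. The *move at $d$* splits the piece into five. It uses $(t,\sigma^\frown d,w)$ on $M_d$, uses $(t',\sigma,w)$ on the outer thirds of $I_d$, and keeps $(t,\sigma,w)$ elsewhere.

By (2), the function remains continuous and changes by at most $2\eta_d$. No $d$ can be used twice, because the ends of $M_d$ become partition points. So any sequence of moves converges uniformly to a continuous function.

Given a piece $(J,t,\sigma,w)$ and an open interval meeting $\operatorname{int}J$, we can make a move inside that interval. It produces a piece $(M_\rho,t,\rho,w)$. The nodes reachable from $\rho$ by allowed indices form a $t$-tree. By (G3), finitely many further moves produce a piece $(M_{\rho'},t,\rho',w)$ with $t\in T(\rho',w^\frown i)$ for some $i$. Change its label to $w^\frown i$ and call it *promoted*.

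Perform one such promotion inside each of $W_1,W_2,\dots$ in turn, and let $g$ be the limit function. Subpieces inherit their labels, and a promotion lengthens a label by one. By induction on $k\ge1$, the interiors of the promoted pieces with labels of length $k$ have dense union.

Let $x$ lie in all these dense open sets and never be a partition point. Then there is $\alpha\in\omega^\omega$ such that $x$ lies in nested promoted pieces $(M_{\rho_k},t_k,\rho_k,\alpha|k)$, with $|\rho_k|\to\infty$.

By (G1), choose $y_k=p^{t_k}_{\beta_k}\in B_{\alpha|k}$ with $\beta_k\supset\rho_k$. Its abscissa lies in $M_{\rho_k}$, so tends to $x$. Its height differs from the value there of the function carried by that piece by $c_{\beta_k}-c_{\rho_k}$, which tends to $0$. Uniform convergence gives $y_k\to(x,g(x))$. Continuity of $\pi$ gives $y_k\to\pi(\alpha)$. Hence $(x,g(x))\in B$.

So $B$ is comeager in the graph of $g$, and Step 2 is complete.

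### Step 3. $\mathcal I=\mathcal M$

**(a) Crossing graphs.** There is a continuous map $t\mapsto u_t$ from $2^\omega$ to $C([0,1],(0,1))$ such that:

1. if $t\ne t'$ and $t|m=t'|m$, then $u_t-u_{t'}$ takes both signs on every interval of length $2^{-m}$;
2. no three of the graphs have a common point.

To build it, use a Cantor scheme of closed balls in the function space. Inside each ball of level $m$ choose two piecewise linear functions that cross as in (1). Perturb all these functions to remove triple points. Both conditions are open, so they persist on sufficiently small balls.

By Step 2 and (U), an analytic $B\in\mathcal I$ contains uncountably many of these graphs. Let $R=\{(t,x):(x,u_t(x))\in B\}$. The set of $t$ whose section of $R$ is comeager is analytic [10, 29.22] and uncountable, so it contains a Cantor set $P_0$. By the Kuratowski–Ulam theorem, $R$ contains a dense $G_\delta$ subset $R'$ of $P_0\times[0,1]$.

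We now use the standard category analogue of Eggleston's theorem. For generic $x$, a generic nonempty compact $P\subseteq P_0$ satisfies $P\times\{x\}\subseteq R'$. This is a $G_\delta$ condition on $(P,x)$. By Kuratowski–Ulam again, there are a perfect $P$ and a dense $G_\delta$ set $G\subseteq(0,1)$ with $P\times G\subseteq R$. So the compact set $Y=\bigcup_{t\in P}\operatorname{graph}(u_t)$ satisfies
$$Y\cap(G\times\mathbb R)\in\mathcal I.\tag{3}$$

**(b) An embedding lemma.** *Let $D\subseteq[0,1]^2$ be compact with nowhere dense vertical sections. Then some homeomorphism of the plane preserves abscissae and maps $D$ into $Y$.*

A *switch* is a function $\theta(x,y)=\lambda(y-c(x))$ with $|\theta|>1$ on $D$, where $\lambda>0$ and $c$ is a step function with finitely many jumps. Let $v,w:[0,1]^2\to[0,1]$ be continuous, and let $\theta,\theta'$ be switches. Suppose that $v<w$ on the vertical segments over the jumps of $\theta$, and $w<v$ on those over the jumps of $\theta'$. Define
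$$\langle v,w\rangle=\max\{\min(v,\theta),\ \min(w,\theta'),\ \min(v,w)\}.$$
This function is continuous, since near a jump the term containing that switch is dominated by $\min(v,w)$. It lies between $\min(v,w)$ and $\max(v,w)$, and at each point of $D$ it equals $v$ or $w$. For fixed switches, the operation has open domain and is continuous in the uniform norm.

Let $\mathcal S$ be the smallest family containing the functions $(x,y)\mapsto u_t(x)$, $t\in P$, and closed under all these operations. Every $g$ in the uniform closure $\overline{\mathcal S}$ is nondecreasing in $y$ and satisfies $(x,g(x,y))\in Y$ for $(x,y)\in D$.

Fix rationals $0\le a<b\le1$. Say that $g$ *separates* if $g(x,a)<g(x,b)$ for all $x$. We show that the separating members of $\mathcal S$ are dense in $\mathcal S$. If $v$ and $w$ separate, so does $\langle v,w\rangle$, because all four arguments increase strictly from $y=a$ to $y=b$. By induction on the construction of $\mathcal S$, it therefore suffices to approximate each $u_t$.

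By compactness there is $\delta>0$ such that every closed interval $J$ of length at most $\delta$ admits $c\in(a,b)$ with $(J\times\{c\})\cap D=\emptyset$. Take $t'\in P\setminus\{t\}$ very close to $t$. By property (1) of the family, we can choose switches with steps of length at most $\delta$ and heights in $(a,b)$ for which $\langle u_t,u_{t'}\rangle$ is defined. Taking $\lambda$ large makes both switches negative at $y=a$ and greater than 1 at $y=b$. With these switches, $\langle v,w\rangle$ equals $\min(v,w)$ at $y=a$ and $\max(v,w)$ at $y=b$.

Take $t''\in P\setminus\{t,t'\}$ much closer to $t$. Form $v=\langle u_t,u_{t''}\rangle$ in the same way, with its own switches. Then $\langle v,u_{t'}\rangle$ is defined using the original switches and is close to $u_t$. At $y=a$ and $y=b$ it equals the minimum and the maximum of $u_t,u_{t'},u_{t''}$. It separates because there are no triple points.

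Separation is an open condition. So Baire's theorem gives $g\in\overline{\mathcal S}$ that separates for all rational $a<b$, and is thus strictly increasing in $y$. Write $\hat x$ for the point of $[0,1]$ nearest to $x$. Then
$$(x,y)\mapsto(x,\ g(\hat x,\hat y)+y-\hat y)$$
is the required homeomorphism.

**(c) Conclusion.** Let $D\subseteq(0,1)\times[0,1]$ be compact with nowhere dense vertical sections. By (b) and (3), $D\cap(G\times\mathbb R)\in\mathcal I$. Apply this to the sets $(\psi_i^{-1}\times\mathrm{id})(D)$, with $\psi_0,\psi_1$ from (Q6). It follows that $D\in\mathcal I$.

Finally let $D$ be any compact nowhere dense set. For bounded continuous $\phi:\mathbb R\to\mathbb R$, consider the shear $(x,y)\mapsto(x+\phi(y),y)$. Fix a nondegenerate closed rational interval $J$. The set of $\phi$ for which the image of $D$ contains a segment $\{c\}\times J$ is closed in the uniform norm.

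Suppose this set has an interior point $\phi$. Then for some $\varepsilon>0$ it contains $\phi(y)+\varepsilon\sin ky$ for all $k$. Passing to a convergent subsequence of the corresponding constants $c_k$ gives
$$D\supseteq\{(c-\phi(y)-r,\ y):y\in J,\ |r|\le\varepsilon\}.$$
This is impossible, since the right side has interior.

So a generic shear, followed by a dilation and a translation, carries $D$ to a set of the kind just treated. Hence $\mathcal M\subseteq\mathcal I$. The reverse inclusion holds by [1], and Theorem A follows. ∎

## 7. Proof of Theorem D

There are only $\mathfrak c$ analytic sets, which gives the upper bound. For the lower bound we construct $\mathfrak c$ mutually independent generators. This way of counting is used for Cantor measure spaces in [3].

For $m\ge3$ let $G_m$ be the planar graph obtained by doubling every edge of an $m$-cycle. These graphs form a well-known antichain: $G_m$ embeds in $G_k$ only if $m=k$. Indeed, an embedding sends vertices to vertices, so $m\le k$. If $m<k$, some vertex $v$ of $G_k$ is not the image of a vertex. Some simple closed curve through all vertices of $G_m$ avoids the preimage of $v$. But every simple closed curve in $G_k\setminus\{v\}$ contains only two vertices.

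Let $a\subseteq\{3,4,\dots\}$ be infinite, and list its elements as $(m_k)$, each infinitely often. For $\sigma\in\omega^{<\omega}$ choose closed planar discs $D_\sigma$ and copies $\Gamma_\sigma\subseteq\operatorname{int}D_\sigma$ of $G_{m_{|\sigma|}}$. Choose the discs $D_{\sigma^\frown i}$ pairwise disjoint in $\operatorname{int}D_\sigma\setminus\Gamma_\sigma$, of diameter less than $2^{-|\sigma|-i}$, and accumulating exactly on $\Gamma_\sigma$. Put
$$X_a=\bigcap_k\Bigl(\bigcup_{|\sigma|<k}\Gamma_\sigma\cup\bigcup_{|\sigma|=k}D_\sigma\Bigr)\subseteq\mathbb R^2\subseteq\mathbb R^n.$$

This set is compact, and each $X_a\cap D_\sigma$ is clopen in it. Its nondegenerate components are therefore exactly the graphs $\Gamma_\sigma$. In particular, $X_a$ is uncountable and nowhere dense.

Every nonempty relatively open subset of $X_a$ contains some $X_a\cap D_\sigma$, and hence a copy of $G_m$ for every $m\in a$. By Baire's theorem, if $X_a$ is covered by countably many homeomorphic copies of sets $X_b$, then $a\subseteq b$ for one of these $b$.

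Fix an almost disjoint family $\mathcal A$ of size $\mathfrak c$. For nonempty $\mathcal A'\subseteq\mathcal A$, the sets $X_b$ with $b\in\mathcal A'$ generate an invariant ideal with σ-compact base. For $a\in\mathcal A$, this ideal contains $X_a$ exactly when $a\in\mathcal A'$. We obtain $2^{\mathfrak c}$ distinct ideals. ∎

## References

1. T. Banakh, M. Morayne, R. Rałowski, Sz. Żeberski, *Topologically invariant σ-ideals on Euclidean spaces*, Fund. Math. 231 (2015), 101–112; arXiv:1208.4823.
2. T. Banakh, M. Morayne, R. Rałowski, Sz. Żeberski, *Topologically invariant σ-ideals on the Hilbert cube*, Israel J. Math. 209 (2015); arXiv:1302.5658.
3. T. Banakh, R. Rałowski, Sz. Żeberski, *Classifying invariant σ-ideals with analytic base on good Cantor measure spaces*, Proc. Amer. Math. Soc. 144 (2016), 837–851.
4. T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
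5. J. L. Bryant, *On embeddings of compacta in Euclidean space*, Proc. Amer. Math. Soc. 23 (1969), 46–51.
6. K. Ciesielski, J. Wojciechowski, *Sums of connectivity functions on $\mathbb R^n$*, Proc. London Math. Soc. 76 (1998).
7. A. N. Dranishnikov, *Cohomological dimension theory of compact metric spaces*, Topology Atlas Invited Contributions 6 (2001); arXiv:math/0501523.
8. R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.
9. M. Goldstern, J. Kellner, D. A. Mejía, S. Shelah, *Cichoń's maximum without large cardinals*, J. Eur. Math. Soc. 24 (2022); arXiv:1906.06608.
10. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
11. S. Solecki, *Covering analytic sets by families of closed sets*, J. Symbolic Logic 59 (1994), 1022–1031.
12. S. Solecki, *$G_\delta$ ideals of compact sets*, J. Eur. Math. Soc. 13 (2011), 853–882.
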